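\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\kfrak}{\mathfrak k}
\newcommand{\mfrak}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}

\title[Automorphisms of split quantum symmetric pairs]{Automorphisms of split quantum symmetric pairs of types B and C}
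\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all algebra automorphisms of the quantum symmetric pair coideal subalgebras for $(\so_{2n+1},\so_{n+1}\oplus\so_n)$ and $(\mathfrak{sp}_{2n},\mathfrak{gl}_n)$, for all $n\ge2$ and transcendental $q$. Each of them is a product of braid group symmetries and sign changes. We prove the same for the Poisson automorphisms of the semiclassical limit, and we show that specialization at $q=1$ identifies the two groups. The main step attaches a tree to an automorphism, by way of real hyperbolic geometry, and lowers the degree by a descent in this tree.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Automorphisms of quantum algebras}
Quantum algebras tend to have few automorphisms. Let $\gfrak$ be a complex simple Lie algebra of rank at least two. Yakimov proved the conjecture of Andruskiewitsch and Dumas that the negative part $U^-$ of $U_q(\gfrak)$ has only torus and diagram automorphisms \cite{Ya}. Levitt and Yakimov proved the Poisson analogue \cite{LY}. In both cases every automorphism turns out to be graded.

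The problem is different when a braid group acts, because the known automorphisms then have unbounded degree. The classical example is the Markov polynomial $x^2+y^2+z^2-xyz$, whose symmetries were found by Horowitz \cite{Ho}. March\'e and Simon determined the automorphisms of the $SL_2$-character varieties of closed surfaces by means of valuations and trees \cite{MS}. For $U_q(\gfrak)$, the automorphisms induced on the Cartan part and on the center were recently described by Y.~Wang \cite{Wa}.

\subsection{Split quantum symmetric pairs}
Let $\K$ be a field of characteristic zero and let $q^{1/2}\in\K$ be transcendental over $\Q$. From now on $\gfrak$ has type $B_n$ or $C_n$ with $n\ge2$. We denote its Cartan matrix by $(c_{ij})$ and set $(\alpha_i,\alpha_j)=d_ic_{ij}$ and $q_i=q^{d_i}$, where
\[
(d_1,\dots,d_n)=(2,\dots,2,1)\ \text{ in type B},\qquad (d_1,\dots,d_n)=(1,\dots,1,2)\ \text{ in type C}.
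\]
Letzter's split coideal subalgebra $\cB\subset U_q(\gfrak)$ is generated by the elements
\[
B_i=q_i^{1/2}(q_i-q_i^{-1})(F_i-K_i^{-1}E_i),\qquad 1\le i\le n.
\]
It deforms the enveloping algebra of $\so_{n+1}\oplus\so_n$ in type B and of $\mathfrak{gl}_n$ in type C. Write $\sL_i$ and $\sR_i$ for left and right multiplication by $B_i$, and put
\[
P_{i,0}=\sL_i-\sR_i,\qquad P_{i,k}=\sL_i^2-(q_i^k+q_i^{-k})\sL_i\sR_i+\sR_i^2+(q_i^k-q_i^{-k})^2\quad\text{for }k\ge1 .
\]
By \cite{Le}, \cite[Section 7]{Ko} the defining relations of $\cB$ are
\begin{equation}\label{eq:rel}
P_{i,0}B_j=0,\qquad P_{i,1}B_j=0,\qquad P_{i,0}P_{i,2}B_j=0
\end{equation}
for $c_{ij}=0,-1,-2$, respectively. If $\K$ is algebraically closed, then all choices of parameters for the split pair give algebras isomorphic to $\cB$.

The maps $B_i\mapsto\pm B_i$, with independent signs, are automorphisms. We call them \emph{sign changes}. There are also automorphisms $T_i$ which fix $B_j$ for $c_{ij}\ge0$ and satisfy
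\begin{equation}\label{eq:T}
\begin{aligned}
T_i(B_j)&=\frac{q_i^{1/2}\sL_i-q_i^{-1/2}\sR_i}{q_i-q_i^{-1}}\,B_j&&\text{if }c_{ij}=-1,\\
T_i(B_j)&=B_j+\frac{(q_i\sL_i-q_i^{-1}\sR_i)(\sL_i-\sR_i)}{(q_i-q_i^{-1})(q_i^2-q_i^{-2})}\,B_j&&\text{if }c_{ij}=-2 .
\end{aligned}
\end{equation}
Up to sign changes and inversion, these are the braid group symmetries of Kolb and Pellegrini \cite[Section 3]{KP}. See \cite{WZ} for a conceptual construction.

\subsection{Goal}
We ask whether $\cB$ has any further automorphisms. Chekhov and Mazzocco expected the known symmetries to generate everything for a related family of Poisson algebras of triangular bilinear forms \cite{CM}. For $\cB$ the question seems to have been open for every $n$, including $n=2$. The goal of this paper is to answer it. We do not treat other Cartan types or algebraic values of $q$.

\subsection{Results}
Our main result is the following.

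\medskip
\noindent\textbf{Theorem A.} [Theorem \ref{thm:main}] \emph{The group of $\K$-algebra automorphisms of $\cB$ is generated by $T_1,\dots,T_n$ and the sign changes.}
\medskip

The semiclassical limit of $\cB$ is the complex Poisson algebra $\cP$ with generators $x_1,\dots,x_n$ and the following relations, in which $\delta_i=d_i^{-1}\{x_i,\cdot\}$:
\begin{equation}\label{eq:Prel}
\delta_ix_j=0,\qquad \delta_i^2x_j=(x_i^2-4)x_j,\qquad \delta_i^3x_j=4(x_i^2-4)\delta_ix_j
\end{equation}
for $c_{ij}=0,-1,-2$, respectively. It is a polynomial ring in $n^2$ variables. Let $\Aut(\cP)$ be its group of Poisson automorphisms.

\medskip
\noindent\textbf{Theorem B.} [Theorem \ref{thm:poisson}] \emph{The group $\Aut(\cP)$ is generated by the limits of $T_1,\dots,T_n$ at $q=1$ and the sign changes.}
\medskip

To prove this we realize $\cP$ as a ring of functions on Gram matrices. Every Poisson automorphism turns out to be real, and to map a certain cone of Gram matrices to matrices of Lorentzian signature. The degrees of the images of the Gram entries are then limits of distances in hyperbolic space, so they are distances in a tree. This passage from valuations to trees goes back to Morgan and Shalen \cite{MoS}. We conclude by a cancellation argument in the tradition of Nielsen and Whitehead.

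An automorphism of $\cB$ could a priori have a pole at $q=1$, or become trivial there. Neither happens.

\medskip
\noindent\textbf{Theorem C.} [Theorem \ref{thm:main}] \emph{Over the field of Puiseux series in $q^{1/2}-1$, every automorphism of $\cB$ specializes at $q=1$, and specialization is a group isomorphism $\Aut(\cB)\to\Aut(\cP)$.}
\medskip

Both the reality of Poisson automorphisms and the absence of poles come from a log-canonical chart. We obtain it from the realization of $\cB$ in a Heisenberg double, as in the work of Kolb and Yakimov \cite{KY}.

\subsection{Organization}
Section \ref{sec:limit} constructs the semiclassical limit and its Gram model. Section \ref{sec:real} constructs the chart and proves reality. Section \ref{sec:poisson} contains the descent and the proof of Theorem B. Theorems A and C are proved in Section \ref{sec:quantum}.

\section{The semiclassical limit}\label{sec:limit}
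An automorphism of $\cB$ and its inverse are defined over a finitely generated subfield of $\K$ containing $q^{1/2}$. Such a field embeds in the field of complex Puiseux series in $\hbar$, with $q^{1/2}\mapsto1+\hbar$. Hence we assume from now on that $\K$ is this Puiseux field. Let $\cO$ be its valuation ring and $\mfrak$ the maximal ideal.

Semiclassical limits of quantum symmetric pairs were studied in general by Song \cite{So}. We give a direct treatment of what we need.

\subsection{An integral form}
Filter $\cB$ by $\deg B_i=1$. Then $\gr\cB\cong U^-$ with $B_i\mapsto F_i$, see \cite[Sections 6, 7]{Ko}. Put $\{a,b\}=(ab-ba)/(q-1)$. An \emph{expression of degree $d$} is an element formed from $d$ generators by products and brackets. Let $\cB_d$ be the $\cO$-span of the expressions of degree at most $d$, and let $\cB_\cO=\bigcup_d\cB_d$.

Let $\mathfrak n$ be the nilradical of a Borel subalgebra of $\gfrak$. For each positive root $\beta$ write a root vector of $\mathfrak n$ as an iterated bracket of Chevalley generators. Let $B_\beta$ be the same iterated bracket of the $B_i$.

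\begin{prop}\label{prop:form}
The ordered monomials in the $B_\beta$ of degree at most $d$ form an $\cO$-basis of $\cB_d$. Moreover $\cB_\cO/\mfrak\cB_\cO\cong\cP$ via $B_i\mapsto x_i$. In particular, $\cP$ is a polynomial ring in $n^2$ variables.
\end{prop}
\begin{proof}
For $k\ge1$ we have
\begin{equation}\label{eq:Pk}
P_{i,k}=(\sL_i-\sR_i)^2-(q_i^{k/2}-q_i^{-k/2})^2\sL_i\sR_i+(q_i^k-q_i^{-k})^2 .
\end{equation}
After division by $(q-1)^{1-c_{ij}}$, the relations \eqref{eq:rel} therefore become $\cO$-linear relations between expressions, which reduce to \eqref{eq:Prel}.

Consider the graded Poisson algebra $\cA=\bigoplus_d\cB_d/(\cB_{d-1}+\mfrak\cB_d)$. The Lie algebra $\cA_{>0}/\cA_{>0}^2$ is generated by $n$ elements satisfying the Serre relations, so it is a quotient of $\mathfrak n$. Hence the ordered monomials span $\cA$. By induction and Nakayama's lemma, those of degree at most $d$ span $\cB_d$. They are independent because their number is $\dim U^-_{\le d}$.

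The same argument shows that the ordered monomials span $\cP$. The surjection $\cP\to\cB_\cO/\mfrak\cB_\cO$ maps them to a basis, so it is bijective.
\end{proof}

Thus $\cA=\gr\cP=\cU/\mfrak\cU$, where $\cU\subset U^-$ is the $\cO$-span of all expressions in the $F_i$. The usual semiclassical limit of $U^-$ is the coordinate ring of the open Schubert cell. It is generated in degree one as a Poisson algebra, so by Nakayama's lemma the lattice defining it is $\cU$. We use three known facts.
\begin{itemize}
\item[(F1)] The fraction field of $\cA$ is $\C(y_1,\dots,y_{n^2})$, for elements $y_a$ defined over $\Q$ with $\{y_a,y_b\}\in\Q\,y_ay_b$. See \cite{GL,LY}.
\item[(F2)] Every Poisson automorphism of $\cA$ is graded \cite{LY}.
\item[(F3)] As the longest Weyl group element is $-1$, the algebra $U^-$ has a nonzero central element of weight $-\mu$, defined over $\Q(q)$, where $\mu$ is twice the sum of the fundamental weights \cite{Ca}.
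\end{itemize}
We write $g\mapsto\bar g$ for the antilinear Poisson automorphism of $\cP$ which fixes all $x_i$.

\subsection{Stokes matrices}
Consider symmetric $N\times N$ matrices $G=(s_{kl})$ with $s_{kk}=2$. We regard $G$ as the Gram matrix of a basis $v_1,\dots,v_N$, compare \cite{FW}. A vector $v$ with $(v,v)=2$ is called a \emph{root}. It defines the reflection $r_v(u)=u-(v,u)v$.

The space of these matrices carries the Poisson bracket of Nelson--Regge, Dubrovin, Ugaglia and Bondal, see \cite[Section 2]{MR}. It can be described as follows. For $k<l$ put $A(u)=(v_l,u)v_k-(v_k,u)v_l$. Then $\{s_{kl},\cdot\}$ differentiates the Gram matrix along the motion
\begin{equation}\label{eq:flow}
\dot v_k=Av_k,\qquad \dot v_l=Av_l,\qquad \dot v_j=2Av_j\ \ (k<j<l),\qquad \dot v_j=0\ \text{ otherwise}.
\end{equation}
Changing the sign of one $v_k$ preserves the bracket. So do the mutations $(v_k,v_{k+1})\mapsto(r_{v_k}v_{k+1},v_k)$, by \cite[Corollary 2.7]{MR}.

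Write $G=S+S^t$ with $S$ upper unitriangular. By Coxeter's identity, $r_{v_1}\cdots r_{v_N}=-S^{-1}S^t$. The characteristic polynomial of this product is $\det(\lambda S+S^t)$, and its coefficients are Casimir elements \cite[Theorem 3.1]{MR}. In particular, $\Delta=\det G$ is a Casimir element.

\subsection{The Gram model}
In type C let $N=2n$ and $m=1$. In type B let $N=2n+1$ and $m=2$, and write $f=v_N$. Define a transformation $\kappa$ of Gram matrices by passing to the basis
\[
(v_2,\dots,v_{2n},v_1)\ \text{ in type C},\qquad (v_2,\dots,v_{2n},-r_fv_1,f)\ \text{ in type B}.
\]
Moving $v_1$ to the end by mutations gives the image of $(v_2,\dots,v_N,-v_1)$ under the isometry $r_{v_1}$. Hence $\kappa$ is a product of mutations and changes of sign, and $\kappa^n$ is a Poisson involution.

Let $X$ be its fixed locus. It inherits a Poisson bracket \cite{Xu}: one extends two functions so that at least one extension is invariant, takes their bracket, and restricts. We equip $X$ with $2m$ times this bracket.

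Let $V$ be the free $\C[X]$-module with basis $v_1,\dots,v_N$ and Gram matrix $G$. It has an isometry $\rho$ with $\rho v_i=v_{n+i}$ for $i\le n$. In type C we have $\rho^2=1$. In type B we have $\rho f=f$ and $\rho^2=-r_f$. Define $e_k$ for $k\in\Z$ by $e_i=v_i$ for $1\le i\le n$ and $e_{k+n}=\rho e_k$. Put
\[
r_k=r_{e_k},\qquad a_{kl}=(e_k,e_l),\qquad b_{kl}=(e_k,\rho e_l),\qquad
t_k=\begin{cases}(e_k,\rho e_k)&\text{in type C},\\ (e_k,f)&\text{in type B}.\end{cases}
\]
The only constraints on $G$ are $b_{ij}=b_{ji}$ in type C and $b_{ij}+b_{ji}=t_it_j$ in type B. Thus $X$ is an affine space with the $n^2$ coordinates $t_i$ and $a_{ij},b_{ij}$, where $i<j$. We denote its origin by $o$. We also put $c=r_1\cdots r_n\rho$, so that $r_{v_1}\cdots r_{v_N}=\pm c^2$.

An invariant extension of $a_{ij}$ is $\frac12(s_{ij}+s_{n+i,n+j})$. An invariant extension of $t_j$ is $s_{j,n+j}$ in type C and $\frac12(s_{jN}+s_{n+j,N})$ in type B. For $1\le i<j<k<l\le n$, rule \eqref{eq:flow} now gives
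\begin{equation}\label{eq:aa}
\{a_{ij},a_{jk}\}=m(2a_{ik}-a_{ij}a_{jk}),\qquad \{a_{ij},a_{kl}\}=\{a_{ij},t_k\}=\{a_{jk},t_i\}=0,
\end{equation}
where each formula requires only the indices occurring in it. With $a=a_{ij}$ and $b=b_{ij}$ we get in type C
\begin{equation}\label{eq:C}
\begin{aligned}
\{a,t_j\}&=4b-2at_j,&\{a,t_i\}&=2at_i-4b,\\
\{a,b\}&=2t_i-2t_j,&\{t_j,b\}&=4a-2t_jb,
\end{aligned}
\end{equation}
and in type B
\begin{equation}\label{eq:B}
\begin{aligned}
\{a,t_j\}&=4t_i-2at_j,&\{a,t_i\}&=2at_i-4t_j,\\
\{t_j,t_i\}&=4(a+b-t_it_j),&\{t_j,b\}&=4t_ja+2t_jb-2(t_j^2+2)t_i,\\
\{a_{ik},t_j\}&=4(a_{jk}t_i-a_{ij}t_k).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:model}
There is a Poisson isomorphism $\cP\cong\C[X]$ with $x_i=a_{i,i+1}$ for $i<n$ and $x_n=t_n/\sqrt m$. It respects the real structures.
\end{prop}
\begin{proof}
In type C, formulas \eqref{eq:C} give
\[
\{t_j,\cdot\}^2a=4(t_j^2-4)a,\qquad \{a,\cdot\}^3t_j=4(a^2-4)\{a,t_j\}.
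\]
In type B, formulas \eqref{eq:B} give
\[
\{a,\cdot\}^2t_j=4(a^2-4)t_j,\qquad \{t_j,\cdot\}^3a=4(t_j^2-8)\{t_j,a\}.
\]
Together with \eqref{eq:aa} this proves \eqref{eq:Prel}, so we have a homomorphism. Its image contains all $a_{ij}$ by \eqref{eq:aa}. If it contains $t_j$, then it contains $t_i$ and $b_{ij}$ for $i<j$, by \eqref{eq:C} and \eqref{eq:B}. Hence it is a surjection between polynomial rings of equal dimension.
\end{proof}

\subsection{Braid moves}\label{sec:moves}
Any $n$ roots $e_1',\dots,e_n'\in V$ define a ring endomorphism of $\cP$, by substituting $e_i'$ for $e_i$ in the coordinates. We use the substitutions
\[
\sigma_i:(e_i,e_{i+1})\mapsto(r_ie_{i+1},e_i)\quad(i<n),\qquad \tau:(e_1,\dots,e_n)\mapsto(e_2,\dots,e_{n+1}).
\]
They are restrictions of Poisson automorphisms commuting with $\kappa^n$, namely of a product of two mutations and of $\kappa$. Hence they lie in $\Aut(\cP)$. They fix $o$ and replace $c$ by a conjugate. Because of $\tau$, formulas \eqref{eq:aa}--\eqref{eq:B} hold for indices in any interval of $n$ consecutive integers.

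The sign changes $x_i\mapsto\pm x_i$ are generated by the substitutions $e_i\mapsto-e_i$ and, in type C, by $\rho\mapsto-\rho$. Let $\Gamma\subset\Aut(\cP)$ be the group generated by the $\sigma_i$, by $\tau$ and by the sign changes.

\begin{lem}\label{lem:T}
The $T_i$ preserve $\cB_\cO$. Their reductions $\bar T_i$ and the sign changes generate $\Gamma$.
\end{lem}
\begin{proof}
By \eqref{eq:T} we have $T_i(B_j)\in\cB_\cO$, so $T_i(\cB_\cO)\subset\cB_\cO$. For $c_{ij}=-1,-2$ we find, respectively,
\begin{equation}\label{eq:Tbar}
\bar T_i(x_j)=\tfrac12(\delta_i+x_i)x_j,\qquad \bar T_i(x_j)=x_j+\tfrac18(\delta_i+2x_i)\delta_ix_j .
\end{equation}
Evaluating these by \eqref{eq:aa}--\eqref{eq:B}, we see that $\bar T_i$ agrees on the generators $x_j$ with the substitution
\[
(e_i,e_{i+1})\mapsto(-r_ie_{i+1},e_i)\ \text{ if }i<n,\qquad (e_1,\dots,e_n)\mapsto(-r_ne_1,\dots,-r_ne_{n-1},\rho e_n)\ \text{ if }i=n .
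\]
Up to sign changes, the first is $\sigma_i$. The second consists of moving $e_n$ to the front by the $\sigma_i^{-1}$ and then applying $\tau$.
\end{proof}

\section{Reality}\label{sec:real}
We show that certain valuations on the fraction field $K$ of $\cP$ are invariant under complex conjugation. We then apply this to Hamiltonian flows which come from torus actions.

\subsection{A log-canonical chart}
Let $L$ be the fraction field of $\cA$.

\begin{prop}\label{prop:chart}
There is an embedding of Poisson fields $K\subset L$ of finite degree which commutes with complex conjugation.
\end{prop}
\begin{proof}
Let $\mathcal W$ be the algebra generated by two families $F_i$ and $Y_i$, each subject to the quantum Serre relations, with
\begin{equation}\label{eq:boson}
Y_iF_j-q^{(\alpha_i,\alpha_j)}F_jY_i=\delta_{ij}(1-q_i^2).
\end{equation}
Up to rescaling, this is the Heisenberg double of \cite[Section 2.6]{KY} in the split case. It is obtained from the algebra generated by $F_i$, $K_i^{-1}E_i$ and $K_i^{-1}$ by setting $K_i^{-1}=0$. Hence $B_i\mapsto F_i+Y_i$ defines a homomorphism $\cB\to\mathcal W$.

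Let $\partial_i$ be the skew derivation of $U^-$ with $\partial_iF_j=\delta_{ij}$ and $\partial_i(uu')=\partial_i(u)u'+q^{(\alpha_i,\nu)}u\,\partial_i(u')$ for $u$ of weight $-\nu$. Induction on expressions shows that $\partial_i\cU\subset\cU$. Choose the central element $Z$ of (F3) in $\cU\setminus\mfrak\cU$. The equation $\partial_i(ZF_j)=\partial_i(F_jZ)$ says that the elements
\[
Y_i=\frac{1-q_i^2}{1-q^{(\alpha_i,\mu)}}\,\partial_i(Z)Z^{-1}\in\cU[Z^{-1}]
\]
satisfy \eqref{eq:boson}.

Let $s$ be a quantum Serre element in the $Y_i$, of weight $\beta$. The skew derivatives of a Serre element vanish in the free algebra, so \eqref{eq:boson} implies $sF_j=q^{(\beta,\alpha_j)}F_js$. Hence $sZ=q^{(\beta,\mu)}Zs$. As $Z$ is central and $(\beta,\mu)>0$, we get $s=0$.

We thus obtain a homomorphism $\cB_\cO\to\cU[Z^{-1}]$, and by reduction a real Poisson homomorphism $\cP\to L$. The $Y_i$ have degree $-1$. So the top component of the image of $g\in\cP$ is the leading term of $g$ in $\cA$, and the map is injective. The degree is finite because both fields have transcendence degree $n^2$.
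\end{proof}

\subsection{Poisson valuations}

\begin{lem}\label{lem:val}
Let $u:K^\times\to\Z$ be a valuation which vanishes on the nonzero Casimir elements of $K$ and satisfies $u(\{g,h\})\ge u(g)+u(h)$. Then $u(\bar g)=u(g)$ for all $g$.
\end{lem}
\begin{proof}
Extend $u$ to $L$. If a derivation $D$ of $L$ satisfies $u(Dg)\ge u(g)$ on $K$, then it does so on $L$. To see this, pass to completions. The extension is then an unramified one, to which the inequality extends by \'etaleness, followed by the adjunction of a root of a uniformizer. Apply this to $D=g^{-1}\{g,\cdot\}$, first for $g\in K$ and then for $g\in L$. It follows that $u(\{g,h\})\ge u(g)+u(h)$ on all of $L$. Also, $u$ vanishes on the nonzero Casimir elements of $L$, since the coefficients of their minimal polynomials over $K$ are Casimir elements.

Take $y_a$ as in (F1). The derivations $y_a^{-1}\{y_a,\cdot\}$ act diagonally on Laurent monomials and do not decrease $u$. Hence each joint eigencomponent of a Laurent polynomial $g$ has valuation at least $u(g)$. Such a component is a Casimir element times any one of its monomials. Therefore $u(g)$ is the minimum of $u$ on the monomials of $g$. This number does not change when the coefficients are conjugated.
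\end{proof}

\subsection{Periodic flows}
Let $\Omega$ be the set of real points of $X$ at which $G$ is positive definite. It is open and bounded, it contains $o$, and $\Delta$ vanishes on its boundary. As $\Delta$ is a Casimir element, the Hamiltonian flow of a real $y\in\cP$ exists on $\Omega$ for all times and preserves $\Omega$. So every element of $\cP$ is bounded along its trajectories in $\Omega$.

\begin{prop}\label{prop:log}
Let $0\ne x\in\cP$. If $\delta=x^{-1}\{x,\cdot\}$ is diagonalizable on $\cP[x^{-1}]$ with integer eigenvalues, then $\delta=0$.
\end{prop}
\begin{proof}
As $\delta$ is a derivation of the product and of the bracket, its eigenspaces form a grading of the Poisson algebra $\cP[x^{-1}]$. Let $w_+(g)$ and $w_-(g)$ be the largest and the smallest eigenvalue occurring in $g$. If $g/h$ is a Casimir element, then $\delta(g)h=g\delta(h)$, and so $w_\pm(g)=w_\pm(h)$. Thus Lemma \ref{lem:val} applies to $-w_+$ and $w_-$.

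Suppose that $\delta\ne0$. Then $\delta g=kg$ for some $0\ne g\in\cP$ and $k\ne0$. By the lemma $w_\pm(\bar g)=k$, that is, $\{x,\bar g\}=kx\bar g$. Hence the real element $y=x\bar x$ satisfies $\{y,g\}=2kyg$. So $g$ is unbounded along any trajectory of $y$ on which $yg\neq0$. Therefore $yg$ vanishes on $\Omega$, a contradiction.
\end{proof}

\begin{prop}\label{prop:real}
Every $\phi\in\Aut(\cP)$ commutes with complex conjugation.
\end{prop}
\begin{proof}
We show that $x=\phi(x_i)$ is real. By \eqref{eq:Prel}, the derivation $d_i^{-1}(x^2-4)^{-1/2}\{x,\cdot\}$ defines a $\Z$-grading of the Poisson domain $\cP[(x^2-4)^{\pm1/2}]$. Both positive and negative degrees occur. Hence the centralizer of $x$ in $\cP$ has transcendence degree $n^2-1$. As in the previous proof, Lemma \ref{lem:val} shows that this centralizer is stable under conjugation. So it is also the centralizer of $\bar x$, and
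\[
\{\bar x,\cdot\}=\eta\{x,\cdot\}\qquad\text{for some }\eta\in K^\times .
\]
By \eqref{eq:C} and \eqref{eq:B}, the values of $\{x_i,\cdot\}$ include two non-proportional irreducible polynomials. So the values of $\{x,\cdot\}$ have no common factor, and neither do those of $\{\bar x,\cdot\}$. It follows that $\eta\in\C^\times$.

By \eqref{eq:Prel} there are $0\ne g\in\cP$ and $k\in\{1,2\}$ with $\{x,\cdot\}^2g=k^2d_i^2(x^2-4)g$. Like every element of $\cP$, the element $g$ is killed by a product of operators $\{\bar x,\cdot\}^2-l^2d_i^2(\bar x^2-4)$ with $l\in\Z$. Hence $\bar x^2-4=\theta^2(x^2-4)$ for some $\theta\in\C^\times$. Since $x$ is not constant, the factorization
\[
(\bar x-\theta x)(\bar x+\theta x)=4-4\theta^2
\]
gives $\bar x=\pm x$.

If $\bar x=-x$, then $y=\sqrt{-1}\,x$ is real and $\{y,\cdot\}^2g=k^2d_i^2(y^2+4)g$. Boundedness along the trajectories of $y$ then forces $g=0$ on $\Omega$, a contradiction.
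\end{proof}

\section{Poisson automorphisms}\label{sec:poisson}
Call $\phi\in\Aut(\cP)$ \emph{normalized} if it fixes $o$ and every Casimir element. We first show that normalized automorphisms lie in $\Gamma$, and then remove the normalization. We grade $\cP$ by
\[
\deg t_i=1,\qquad \deg a_{ij}=\deg b_{ij}=m,
\]
and write $s\cdot p$ for the corresponding dilation of a point $p\in X$. In Sections \ref{sec:tree}--\ref{sec:linear} we fix a normalized $\phi$.

\subsection{The tree of an automorphism}\label{sec:tree}

\begin{lem}\label{lem:mult}
At a real point of $X$, the multiplicity of $\Delta$ equals the corank of $G$.
\end{lem}
\begin{proof}
On the space of all real symmetric matrices, or of all Hermitian matrices, the multiplicity of the determinant is the corank. We reduce to this case. Let $D$ run over the positive diagonal $n\times n$ matrices.

In type C the eigenspaces of $\rho$ split $G$, up to a factor, into the blocks $G_\pm=(a_{ij}\pm b_{ij})$. The map $(p,D)\mapsto(DG_+D,DG_-D)$ is an open embedding into the space of pairs of symmetric matrices.

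In type B the map $\rho$ is a complex structure on $f^\perp$. The corresponding Hermitian Gram matrix $H$ has entries
\[
(a_{ij}-t_it_j/2)+\sqrt{-1}\,(b_{ij}-t_it_j/2).
\]
We have $\Delta=2(\det H)^2$, and the corank of $G$ is twice that of $H$. The map $(p,D)\mapsto DHD$ is a submersion, because $H_{ii}=2-t_i^2/2$ and $t_i$ never vanish together.
\end{proof}

\begin{prop}\label{prop:tree}
For roots $e,e'\in V$ put $d(e,e')=\deg\phi((e,e'))$. Then $d$ is a $0$-hyperbolic pseudometric on the set of roots.
\end{prop}
\begin{proof}
Let $p_0$ be the point with $t_i=1$ and $a_{ij}=b_{ij}=1/m$ for $i<j$, and consider the curve $s\cdot p_0$. In type C all off-diagonal entries of $G$ equal $s$. In type B we have $H=(2-s^2/2)I$. In both cases $G$ is positive definite for $0\le s<2$, of rank one for $s=2$, and nondegenerate for $s>2$. Moreover, $\Delta$ vanishes to order $N-1$ at $s=2$.

By Proposition \ref{prop:real}, the map $\phi^*$ of $X$ preserves the real points. The Gram matrix at $\phi^*(s\cdot p_0)$ has the same determinant as the one at $s\cdot p_0$. It is positive definite for $0\le s<2$, because $\phi^*(o)=o$. By Lemma \ref{lem:mult} it has corank $N-1$ at $s=2$. So $N-1$ of its eigenvalues vanish there, each to first order, and they change sign. Hence its signature is $(1,N-1)$ for $s>2$.

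The matrices $G/s$ in type C and $H/s^2$ in type B converge along $s\cdot p$ as $s\to\infty$, locally uniformly in $p$. For $p=p_0$ the limit is nondegenerate. Hence there are a real ball $U\ni p_0$ and $s_0>2$ such that $\Delta(s\cdot p)\ne0$ for $p\in U$ and $s\ge s_0$. By connectedness, the signature at $\phi^*(s\cdot p)$ is $(1,N-1)$ for all such $p$ and $s$.

At these points the roots, taken up to sign, specialize to points of real hyperbolic space, and $|(e,e')|=2\cosh\operatorname{dist}(e,e')$. In particular $\phi((e,e'))\ne0$. Given finitely many roots, a general $p\in U$ satisfies
\[
d(e,e')=\lim_{s\to\infty}\frac{\operatorname{dist}(e,e')}{\log s}
\]
for all pairs of them. Hyperbolic space satisfies the four point condition up to an additive constant, and this constant disappears in the limit.
\end{proof}

The resulting metric space spans a canonical real tree \cite[Chapter 2]{Ch}, on which the isometries of $V$ act. We denote a root and its image in the tree by the same letter. A \emph{direction} at a point is a component of its complement. From $(e',r_ee')=2-(e,e')^2$ we get $d(e',r_ee')=2d(e,e')$. Therefore
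\begin{equation}\label{eq:nodir}
r_e\text{ fixes the point }e\text{ and no direction at }e.
\end{equation}

The coefficients of $\det(\lambda S+S^t)$ have degree at most $2nm$, and $\phi$ fixes them. By the Cayley--Hamilton theorem, $d(e,c^{2k}e)\le2nmk+\mathrm{const}$ for $k\geq0$. Hence
\begin{equation}\label{eq:length}
c\text{ has translation length at most }nm .
\end{equation}

\subsection{Descent}
In type B we need the locus where the Poisson tensor vanishes. Its points are the Poisson homomorphisms $\cP\to\C$, for the zero bracket on $\C$. By \eqref{eq:Prel} they correspond to the solutions of the equations $(x_i^2-4)x_j=0$ for all $c_{ij}=-1$. So the components which do not contain $o$ are the $2^{n-1}$ lines
\begin{equation}\label{eq:lines}
x_1,\dots,x_{n-1}\in\{\pm2\},\qquad x_n\text{ arbitrary}.
\end{equation}
For $n\ge3$ the only other component is $\{o\}$. On the lines \eqref{eq:lines} we have $2t_i=x_it_{i+1}$ by \eqref{eq:B}. Hence they project to the $2^{n-1}$ diagonals of the cube in the space with coordinates $t_1,\dots,t_n$.

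Call a sequence of roots $(e_k')_{k\in\Z}$ with $e_{k+n}'=\rho e_k'$ \emph{admissible} if it arises from $(e_k)$ by the moves $\sigma_i^{\pm1}$ and $\tau^{\pm1}$. It defines an element $\gamma\in\Gamma$ with $\gamma(a_{kl})=(e_k',e_l')$.

\begin{lem}\label{lem:lower}
For an admissible sequence we have $\deg\phi\gamma(t_k)\ge1$ and $d(e_k',e_{k+n}')\ge1$. Moreover $d(e_k',e_l')\ge m$ for $0<l-k<n$.
\end{lem}
\begin{proof}
An automorphism maps nonconstant polynomials to nonconstant ones. This proves everything except the last claim in type B. There $a_{kl}$ lies in the $\Gamma$-orbit of $x_1$. Automorphisms fixing $o$ permute the lines \eqref{eq:lines}, so $\phi\gamma(a_{kl})$ is constant on each of them. If it had degree one, it would be an affine function of $t_1,\dots,t_n$ which is constant on all diagonals of the cube. Such a function is constant.
\end{proof}

\begin{prop}\label{prop:descent}
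There is an admissible sequence for which $\psi=\phi\gamma$ has the following property. In type C it maps all coordinates to polynomials of degree one. In type B it maps all $t_i$ to polynomials of degree one.
\end{prop}
\begin{proof}
Choose an admissible sequence with minimal perimeter $\sum_{k=1}^nd(e_k',e_{k+1}')$. We drop the primes. By Lemma \ref{lem:lower}, the points $e_k$ and $e_l$ are distinct for $0<|k-l|\le n$.

\emph{Step 1. For every $k$, the points $e_{k-1}$ and $r_ke_{k+1}$ lie in different directions at $e_k$.} Suppose not. Then $e_{k-1}$ and $e_{k+1}$ lie in different directions at $e_k$, by \eqref{eq:nodir}. The isometry $\rho$ has finite order, so both points $e_{k\pm n}=\rho^{\pm1}e_k$ lie in the direction of its fixed subtree. Our assumption and our set of moves are symmetric under reversal of the order. We may therefore assume that $e_{k+1}$ and $e_{k+n}$ lie in different directions.

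Let $l$ be maximal such that $e_{k+1},\dots,e_l$ lie in one direction at $e_k$. Then $l<k+n$ and $e_k\in[e_l,e_{l+1}]$. Make the replacement
\[
(e_k,e_{k+1},\dots,e_l)\mapsto(r_ke_{k+1},\dots,r_ke_l,e_k),
\]
extended periodically. The result is admissible. Let $u$ be the predecessor of $r_ke_{k+1}$ in it. If $l<k+n-1$, then $u=e_{k-1}$. If $l=k+n-1$, then $u=e_{k-n}$, and applying $\rho^{-1}$ to $e_k\in[e_l,e_{l+1}]$ gives $u\in[e_{k-1},e_k]$. In both cases $u$ and $r_ke_{k+1}$ lie in the same direction at $e_k$. In both cases, since $e_k\in[e_l,e_{l+1}]$, the perimeter changes by
\[
d(u,r_ke_{k+1})-d(u,e_k)-d(e_k,e_{k+1})<0 .
\]
This contradicts minimality.

\emph{Step 2. We have $d(e_k,e_{k+1})=m$ for all $k$.} By Step 1, the path through the points $z_k=r_1\cdots r_{k-1}e_k$, $k\ge1$, does not backtrack. Also $z_{k+n}=r_1\cdots r_n\rho\,z_k$. So the perimeter is the translation length of $r_1\cdots r_n\rho$, which is conjugate to $c$. Now compare \eqref{eq:length} with Lemma \ref{lem:lower}.

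\emph{Step 3, type C.} The closed path through $e_1,\dots,e_{2n}$ has length $2n$. So the convex hull of these points has total length at most $n$. The open balls of radius $1/2$ around them are disjoint, and each contains a segment of the hull of length $1/2$. Hence the hull consists of these $2n$ segments. Being connected, it is a star. All mutual distances are therefore $1$.

\emph{Step 3, type B.} As $\rho^2=-r_f$, the isometry $\rho$ fixes no direction at $f$, by \eqref{eq:nodir}. Let $e_k,\dots,e_l$ be a maximal run of consecutive points in one direction at $f$. Then $l-k<n$. The point $f$ is interior to the segments $[e_{k-1},e_k]$ and $[e_l,e_{l+1}]$, which have length $2$. Hence $d(e_k,f)=d(e_l,f)=1$, and so $d(e_k,e_l)<2$. Lemma \ref{lem:lower} gives $k=l$. Thus $d(e_k,f)=1$ for all $k$.
\end{proof}

\subsection{Automorphisms of minimal degree}\label{sec:linear}

\begin{prop}\label{prop:normalized}
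Every normalized automorphism lies in $\Gamma$.
\end{prop}
\begin{proof}
As $C_2=B_2$, we assume $n\ge3$ in type C. Take $\psi$ from Proposition \ref{prop:descent}. It fixes $o$ and the coefficients of $\det(\lambda S+S^t)$.

\emph{Type C.} Here $\psi$ is linear. The top component of $\operatorname{tr}(c^2)$ is $\prod_{k=1}^na_{k,k+1}^2$. So $\psi$ permutes the $a_{k,k+1}$, $k\in\Z/n$, up to scalars. By \eqref{eq:aa}, the quadratic part of $\{a_{k,k+1},a_{l,l+1}\}$ equals $-a_{k,k+1}a_{l,l+1}$ exactly when $l\equiv k+1$. Hence the permutation is a rotation. The scalars are $\pm1$ by the second relation in \eqref{eq:Prel}.

After composing with a power of $\tau$ and a sign change, $\psi$ fixes all $a_{k,k+1}$. By \eqref{eq:aa} it fixes all $a_{kl}$ with $0<l-k<n$. These include $a_{ij}$ and $b_{ij}=a_{j,i+n}$ for $i<j$. By the third formula in \eqref{eq:C}, the element $g=\psi(t_i)-t_i$ does not depend on $i$. The first two formulas then give $-2a_{12}g=\{a_{12},g\}=2a_{12}g$. So $g=0$.

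\emph{Type B.} By Lemma \ref{lem:mult}, the map $\psi^*$ permutes the real points at which $G$ has rank one. These are the points with $H=0$. There is exactly one for each $(t_1,\dots,t_n)\in\{\pm2\}^n$. So $\psi$ acts on the $t_i$ by an affine symmetry of the cube. After a sign change we have $\psi(t_k)=t_{\pi(k)}$ for a permutation $\pi$ of $\Z/n$.

For $0<l-k<n$ put $u=\{t_l,t_k\}$. Formulas \eqref{eq:B} give
\[
u=4(a_{kl}+b_{kl}-t_kt_l),\qquad \{t_l,u\}=8t_l(3a_{kl}+b_{kl})-8(t_l^2+4)t_k-4t_lu .
\]
These equations express $a_{kl}$ and $b_{kl}$ rationally in $t_k$, $t_l$ and their brackets, in a way independent of $k$ and $l$. Hence $\psi(a_{k,k+1})=a_{k'l'}$, where $k'\equiv\pi(k)$, $l'\equiv\pi(k+1)$ and $0<l'-k'<n$.

By \eqref{eq:aa}, the element $a_{k,k+1}$ commutes with all $t_j$ for $j\not\equiv k,k+1$. By the last formula in \eqref{eq:B}, the element $a_{k'l'}$ does not commute with $t_j$ for $k'<j<l'$. So $l'=k'+1$, and $\pi$ is a rotation. After composing with a power of $\tau$, the map $\psi$ fixes all $t_i$, and therefore all $a_{ij}$ and $b_{ij}$.
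\end{proof}

\subsection{The action on Casimir elements}

\begin{lem}\label{lem:casC}
In type $C_n$, $n\ge2$, every $\phi\in\Aut(\cP)$ is normalized up to a sign change.
\end{lem}
\begin{proof}
The isometry $c$ has determinant $1$, so
\[
\det(\lambda-c)=\lambda^n\sum_{k=0}^n\chi_k\,(\lambda+\lambda^{-1})^{n-k}\qquad\text{with }\chi_k\in\cP .
\]
The $\chi_k$ are algebraic over the coefficients of $\det(\lambda-c^2)$, so they are Casimir elements. Let $Y\subset X$ be the subspace where $a_{ij}=b_{ij}=0$ for all $i<j$. On $Y$, the $\chi_k$ are the elementary symmetric functions of $t_1,\dots,t_n$, and $\Del ta=\prod_i(4-t_i^2)$.

We first show that the $\chi_k$ generate all Casimir elements. At a point of $Y$ we have $\{a_{ij},b_{ij}\}=2(t_i-t_j)$. The other brackets between the normal coordinates vanish there, by the symmetries $e_i\mapsto-e_i$. So the symplectic leaves through $Y$ cover an open set, and Casimir elements restrict injectively to $Y$. The restrictions are symmetric polynomials, because on $a_{i,i+1}=0$ the flow of $a_{i,i+1}$ rotates $(e_i,e_{i+1})$ to $(-e_{i+1},e_i)$. This proves the claim.

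Thus $\phi$ induces an automorphism of $\C^n/S_n$ which preserves the critical values of $\chi=(\chi_1,\dots,\chi_n)$. We claim that their closure is $D_0\cup D_+\cup D_-$. Here $D_0$ and $D_\pm$ are the images of the hyperplanes $t_1=t_2$ and $t_1=\pm2$.

Away from these divisors, $G$ is nondegenerate and $c$ has distinct eigenvalues. We may then fix the quadratic space and $\rho$, and vary the roots $e_k$. If $\chi$ were not a submersion, some nonzero skew operator $\xi$ commuting with $c$ would be orthogonal, for the trace form, to all variations $\dot c\,c^{-1}$. The variations coming from $e_k$ are
\[
\Ad(r_1\cdots r_{k-1})(\zeta-\Ad(r_k)\zeta),\qquad \zeta\text{ skew}.
\]
By induction $\xi$ commutes with every $r_k$, and hence with $\rho$. So $\xi$ kills all $e_k$ and $\rho e_k$, a contradiction.

Conversely, the points of $Y$ with $t_1=t_2$ are critical, since the normal derivatives of $\chi$ vanish on $Y$ by symmetry. Next, modify a point of $Y$ by setting $t_1=t_2=2$ and $a_{12}=b_{12}=a$. The first block of $G$ then has a two-dimensional radical. The element $c$ acts on this radical as $-1$, and on the quotient as $r_1r_2$. So the value of $\chi$ is $(2,2-a^2,t_3,\dots,t_n)$, a general point of $D_+$. The point is critical because $d\Delta$ vanishes at it. The sign change of $x_n$ acts by $t\mapsto-t$ and gives the same for $D_-$.

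The divisors $D_\pm$ are hyperplanes which meet transversally. The divisor $D_0$ is singular for $n\ge3$, and tangent to both for $n=2$. So $D_0$ is preserved. The $S_n$-cover of its complement corresponds to the normal subgroup generated by the squares of meridians. Hence our automorphism lifts to this cover, and by normality to $\C^n$. The lift permutes the hyperplanes $t_i=\pm2$, and it preserves or exchanges $D_+$ and $D_-$. So it is plus or minus a permutation. After a sign change, $\phi$ fixes all Casimir elements.

Finally, consider a zero of the Poisson tensor. By \eqref{eq:C}, all $t_i$ have a common value $t$ there, with $ta_{ij}=2b_{ij}$ and $tb_{ij}=2a_{ij}$. So either the point lies in $Y$, or $t=\pm2$ and $\Delta=0$. Hence $o$ is the only zero in its fiber of $\chi$, and $\phi$ fixes it.
\end{proof}

\begin{thm}\label{thm:poisson}
We have $\Aut(\cP)=\Gamma$.
\end{thm}
\begin{proof}
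By Lemma \ref{lem:casC} and Proposition \ref{prop:normalized}, only type $B_n$ with $n\ge3$ remains. Here $o$ is the only isolated zero of the Poisson tensor, so every $\phi$ fixes it. Let $I$ be its ideal. The Lie algebra $\kfrak=I/I^2$ has dimension $n^2$ and is presented by the linearization of \eqref{eq:Prel}. Let $R_i\in\so_{n+1}$ and $R_i'\in\so_n$ generate the rotations of the $(i,i+1)$-plane. Then
\[
x_i\mapsto4(R_i+R_i')\quad(i<n),\qquad x_n\mapsto4R_n
\]
defines a surjection, and hence an isomorphism, $\kfrak\to\so_{n+1}\oplus\so_n$.

Suppose first that the linear part of $\phi$ at $o$ is inner. We argue as in formal linearization theory \cite{We}. For $g\in I$, the automorphism $\exp\{g,\cdot\}$ of the $I$-adic completion fixes all Casimir elements. By composing with such automorphisms we can make the linear part trivial. If the result is the identity modulo $I^k$, with $k\ge2$, then its next term is a $1$-cocycle $\kfrak\to S^k\kfrak$. By Whitehead's lemma this is a coboundary, and we can remove it in the same way. So $\phi$ fixes the Casimir elements modulo every power of $I$. Thus it is normalized, and $\phi\in\Gamma$.

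Conjugation by $(\operatorname{diag}(\epsilon,1),\operatorname{diag}(\epsilon))$, for $\epsilon\in\{\pm1\}^n$, is the linear part of a sign change. So $\phi\in\Gamma$ whenever its linear part is induced by $O_{n+1}\times O_n$. This covers all automorphisms of $\kfrak$ unless $n\in\{3,7,8\}$.

In these three cases, suppose that the linear part of $\phi$ is not of this form. By \eqref{eq:Tbar}, the linear parts of $\bar T_i$ for $i<n$ and of $\bar T_n$ are
\[
\Ad\exp\big(\tfrac\pi2(R_i+R_i')\big)\qquad\text{and}\qquad \Ad\exp(\pi R_n).
\]
So every element of $\Gamma$ acts on $\kfrak$ by a pair of signed permutation matrices, whose permutations agree on $\{1,\dots,n\}$ and fix $n+1$. This applies to $\phi\bar T_i\phi^{-1}$, because its linear part is inner.

For $n=3$ the linear part of $\phi$ moves the simple ideal $\so_3$. For $n=7$ it involves triality. In both cases $\phi\bar T_n\phi^{-1}$ acts on $\so_{n+1}$ by a matrix with square $-1$, and such a matrix fixes no coordinate line. For $n=8$, the map $\phi\bar T_1\phi^{-1}$ acts on $\so_9$ by a plane rotation through $\pi/2$, so its permutation is a transposition. By triality it acts on $\so_8$ by a matrix without real eigenvalues. Each case is a contradiction.
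\end{proof}

\section{Automorphisms of the coideal subalgebra}\label{sec:quantum}
It remains to compare $\Aut(\cB)$ with $\Aut(\cP)$.

\subsection{Absence of poles}
The following local finiteness property was used by Terwilliger for the $q$-Onsager algebra \cite{Te}.

\begin{lem}\label{lem:locfin}
For each $i$, every element of $\cB$ is killed by $\Pi_k=P_{i,0}P_{i,1}\cdots P_{i,k}$ for some $k$.
\end{lem}
\begin{proof}
This holds for the generators by \eqref{eq:rel}. Suppose that $\Pi_kb=0$ and $\Pi_lb'=0$. Let three commuting variables $\sL,\mathsf M,\sR$ insert $B_i$ before $b$, between $b$ and $b'$, and after $b'$. It suffices to show that $\Pi_{k+l}(\sL,\sR)$ vanishes in
\[
\K[\sL,\mathsf M,\sR]\big/\big(\Pi_k(\sL,\mathsf M),\,\Pi_l(\mathsf M,\sR)\big).
\]
This ring is free over $\K[\sL]$, so we may extend scalars to $\K(z)$ with $\sL=z+z^{-1}$. It then becomes reduced. At each of its points we have $\sR=q_i^jz+q_i^{-j}z^{-1}$ with $|j|\le k+l$. So $\Pi_{k+l}$ vanishes at all of them.
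\end{proof}

\begin{prop}\label{prop:poles}
Every automorphism $\phi$ of $\cB$ preserves $\cB_\cO$.
\end{prop}
\begin{proof}
It suffices to show that $\phi(B_i)\in\cB_\cO$ for all $i$. If not, there is $\lambda\in\mfrak$ such that $\lambda\phi(B_i)$ lies in $\cB_\cO$ and has nonzero reduction $x\in\cP$. By \eqref{eq:Pk}, the operators
\[
\lambda(q-1)^{-1}\phi P_{i,0}\phi^{-1}\qquad\text{and}\qquad\lambda^2(q-1)^{-2}\phi P_{i,k}\phi^{-1}\quad(k\ge1)
\]
preserve $\cB_\cO$. They reduce to $\{x,\cdot\}$ and $\{x,\cdot\}^2-k^2d_i^2x^2$. By Lemma \ref{lem:locfin}, the derivation $x^{-1}\{x,\cdot\}$ is therefore diagonalizable with integer eigenvalues. It is nonzero, because $P_{i,1}$ or $P_{i,2}$ has a nonzero kernel by \eqref{eq:rel}. This contradicts Proposition \ref{prop:log}.
\end{proof}

\subsection{Injectivity of specialization}

\begin{thm}\label{thm:main}
Reduction modulo $\mfrak$ is an isomorphism $\Aut(\cB)\to\Aut(\cP)$. The group $\Aut(\cB)$ is generated by $T_1,\dots,T_n$ and the sign changes.
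\end{thm}
\begin{proof}
Reduction is defined by Proposition \ref{prop:poles}. By Lemma \ref{lem:T} and Theorem \ref{thm:poisson}, it maps the subgroup generated by the $T_i$ and the sign changes onto $\Aut(\cP)$. So we only have to prove that it is injective.

Let $\phi$ reduce to the identity. Expand the elements $\phi^{\pm1}(B_i)-B_i$ in the basis of Proposition \ref{prop:form}. All coefficients lie in $\mfrak$. Suppose that a monomial of degree $d>1$ occurs. Let $s>0$ be the minimum of $\operatorname{val}(\text{coefficient})/(d-1)$ over all such terms, and put $\lambda=\hbar^s$.

The $\cO$-algebra $\sum_d\lambda^d\cB_d$ is generated by the $\lambda B_i$ under products and brackets, and its reduction is $\cA$. By the choice of $s$, it is stable under $\phi^{\pm1}$. The induced Poisson automorphisms of $\cA$ add terms of higher degree to the generators, and at least one of these terms is nonzero. This contradicts (F2).

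Hence $\phi$ belongs to the linear algebraic group of automorphisms which preserve the span of $1,B_1,\dots,B_n$. By Proposition \ref{prop:poles}, all $\K$-points of this group have matrix entries in $\cO$. As $\K$ is algebraically closed, the group is finite. A matrix of finite order over $\cO$ which is congruent to the identity is the identity, since the residue field has characteristic zero. So $\phi=\mathrm{id}$.
\end{proof}

By the remark at the beginning of Section \ref{sec:limit}, this proves Theorem A over the original field.

\end{document}
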